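# Self-Stabilizing Leader Election in Õ(√n) Time with Polynomially Many States, and a Time–Space Lower Bound for Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known self-stabilizing population protocol for leader election or ranking with polynomially many states takes $O(n\log\log n/\log n)$ expected time. We reduce this to $O(\sqrt n\log n)$. More generally, $O(k\log n)$ bits per agent give time $O(\sqrt{n/k}\,\log n)$, a quadratic improvement of the known trade-off up to logarithmic factors. We also prove that ranking in time $T$ requires $n/(T^{O(1)}\log n)$ bits per agent. Consequently, ranking in polylogarithmic time needs $\tilde\Theta(n)$ bits, and is impossible with polynomially many states.

## 1. Introduction

A population protocol runs on $n$ anonymous agents with state set $Q$, so each agent uses $b=\log_2|Q|$ bits. In each step a uniformly random ordered pair of distinct agents, the *initiator* and the *responder*, update their states by a fixed rule. *Time* is the number of steps divided by $n$.

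In *ranking*, each state has an output in $[n]$. A configuration is *stable* if its outputs are distinct and no sequence of interactions can change an output. A protocol is *self-stabilizing* if it reaches a stable configuration with probability one from every configuration. Declaring rank 1 the leader then solves self-stabilizing leader election. The rule may depend on $n$, which is necessary [CIW12].

### Previous results

| Source | Expected time | Bits per agent |
|---|---|---|
| Burman et al. [B+21] | $O(n)$ | $\log_2 n+O(1)$ |
| Burman et al. [B+21] | $O(\log n)$ | quasi-polynomial |
| Austin et al. [A+25], $1\le\rho<n/2$ | $O((n/\rho)\log n)$ | $O(\rho^2\log n)$ |
| Sudo [S26], $2\le\rho\le\sqrt n$ | $O((n/\rho)\log\rho)$ | $O(\rho\log^2\rho+\log n)$ |
| Austin, Hintze, Sudo, Tixeuil [AHST26], $2\le\rho\le n$ | $O((n/\rho)\log\rho)$ | $O(\rho+\log n)$ |
| **Theorem 1** | $O(\sqrt{n/k}\,\log n)$ | $O(k\log n)$ |

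The state of the art is [AHST26], from December 2026. With polynomially many states it gives time $O(n\log\log n/\log n)$. For non-silent protocols, whose states may keep changing after stabilization, its authors list only two lower bounds: $\Omega(\log n)$ time and $n$ states. They point out the large remaining gap. In particular, these results leave two questions open:

- Do polynomially many states allow time $n^{1-\Omega(1)}$?
- Does polylogarithmic time require exponentially many states?

### New results

**Theorem 1.** For every integer $1\le k\le\max\{1,n/\log^5n\}$ there is a self-stabilizing protocol for ranking and leader election with deterministic transitions and $O(k\log n)$ bits per agent. It stabilizes in $O(\sqrt{n/k}\,\log n)$ expected time, and in $O(\sqrt{n/k}\,\log^2n)$ time with high probability.

Taking $k=1$ gives expected time $O(\sqrt n\log n)$ with $O(\log n)$ bits, where [AHST26] uses $\Theta(\sqrt n)$ bits. The theorem improves the best known time for every memory size from $\Theta(\log n)$ to $\Theta(n/\log^4n)$ bits.

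**Theorem 2.** Suppose a protocol with $b$ bits per agent, started with all agents in the same state, stabilizes to a ranking in expected time $T$. Then
$$b\,(T+1)^{33}=\Omega(n/\log n).$$
This holds even with randomized transitions, and applies to every self-stabilizing ranking protocol.

Thus ranking in polylogarithmic time needs $n/\operatorname{polylog}n$ bits. The $O(n)$ bits of the time-optimal protocol of [AHST26] are therefore optimal up to polylogarithmic factors. With polynomially many states, the optimal time for self-stabilizing ranking lies between $n^{1/33-o(1)}$ and $n^{1/2+o(1)}$.

We do not determine the exact exponent and have not optimized the constant 33. Theorem 2 concerns ranking only. It would extend to self-stabilizing leader election under Sudo's conjecture that the two problems have the same trade-offs [S26].

### The idea and its sources

The difficulty is to prove quickly that two agents share a rank while *never* raising a false alarm. An agent could broadcast "does anyone else have my rank?". With bounded memory, however, an answer might be an old message that the agent itself caused.

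We use the token splitting with which Su and Vu [SV19, §4] estimate frequency moments by gossip (see also [HMS18]). A token is halved repeatedly among otherwise empty nodes. This makes a rare item common enough to be hit by random contacts, while conserving its total multiplicity exactly.

We apply this to *the right to ask one question*. A batch of single-use tickets is minted anywhere in the population and split until the suspect runs into one. Conservation ensures that no ticket is used twice. A counter that advances only on prescribed meetings ensures that old messages are gone before a label is reused. Missing ranks can block these counters, but blocking all of them forces so many duplicates that two of them soon meet directly.

Several other ingredients are borrowed:

- The scheme "find a suspect, verify it, re-rank" is from [S26], which also gives non-self-stabilizing ranking in $O(\sqrt n\log n)$ time.
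- Grouping ranks into classes is from [A+25].
- Interval splitting was used for labelling in [GJLL21], and bounded replication for non-self-stabilizing collision detection in [AS24].
- Our counters are in the spirit of counter flushing [V00].

## 2. Tools

Assume $n$ is large; for bounded $n$ use [CIW12]. We work in continuous time, where each ordered pair interacts at rate $1/(n-1)$. This gives the same sequence of interactions, at total rate $n$ and rate 2 per agent.

Each fact below holds from any stopping time with probability $1-O(n^{-5})$. We use them $O(n^2)$ times in total.

**(F1) Epidemics** [AAE08]. In a fixed set of $m\ge\sqrt n$ agents, a message copied from initiator to responder reaches everyone in time $O((n/m)\log n)$. This is the usual epidemic on $m$ agents, slowed by a factor $(n-1)/(m-1)$.

**(F2) Waiting.** An event of rate at least $\lambda$ occurs within time $O(\lambda^{-1}\log n)$.

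**(F3) Splitting.** Agents hold disjoint subintervals of $[n]$. An initiator with a non-singleton interval gives half of it to the responder if the responder is eligible and holds none. Within time $O((n/m)\log n)$, either all intervals are singletons or fewer than $m$ eligible agents hold none.

*Proof.* While $m$ such agents remain, the interval containing a given element is halved at rate at least $m/n$. It needs at most $\lceil\log_2n\rceil$ halvings. Apply a Poisson tail bound and a union bound over elements. ∎

**(F4) Exact sums.** If each agent holds an integer in $[0,2n^4]$, all agents can learn the sum in $O(\log n)$ time using $O(\log n)$ bits.

*Proof.* We use standard averaging. Multiply the inputs by $n^5$, and let interacting agents take the floor and ceiling of their average. Let $\Phi$ be the sum of squared deviations from the mean. It never increases, and averaging $x,y$ lowers it by at least $((x-y)^2-1)/2$. Hence $\frac d{dt}\mathbb E\Phi\le-\mathbb E\Phi+n/2$, and $\mathbb E\Phi\le n$ after time $20\ln n$. By Markov's inequality, with probability $1-O(n^{-7})$ all values are then within less than $n^4/2$ of the mean. Dividing by $n^4$ and rounding gives the sum. ∎

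## 3. The protocol

### Parameters and registers

Put $K=\lfloor\frac12\sqrt{n/k}\rfloor$ and $g=\lfloor n/K\rfloor$. Then $K\ge\log^2n$ and $g\ge4K$. Partition $[n]$ into $K$ *classes* of size at least $g$, and write $\Gamma(v)$ for the class of $v$.

Choose $\Delta=\Theta(\log n)$ large enough for a population-wide epidemic, for (F4), and for every agent to interact four times. Put $\ell=\lceil50\Delta\rceil$. The program below has $R=\Theta(K)$ rounds. Put $H=R\ell$ and $L=2H$.

Each agent has $k$ *registers*, numbered $0,\dots,k-1$. A register contains a *value* $v\in[n]$ and a *counter* $c$ modulo $(H+1)(|\Gamma(v)|-1)$. It *awaits* the element of $\Gamma(v)\setminus\{v\}$ in position $c\bmod(|\Gamma(v)|-1)$. An agent outputs the value of its register 0.

### Timers

An agent is *idle* or *active*. An active agent has a timer in $\{0,\dots,H-1\}$ and a workspace holding the program's variables. Idle agents have neither.

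When at least one participant in an interaction is active, let $t$ be one plus the largest timer among the active participants.

- If $t=H$, both become idle and erase their workspaces.
- Otherwise both set their timers to $t$, an idle participant waking with a blank workspace. They then apply the rule of round $\lfloor t/\ell\rfloor$.

Local computations at a round boundary are performed when the timer crosses that boundary, before the new round's rule. Instructions with missing or out-of-range data are skipped.

Each agent also counts its consecutive interactions as initiator, capped at $\kappa+1$ and reset to 0 when it responds. Here $\kappa$ is chosen so that
$$\lambda:=nL2^{-\kappa}\in(1/100,\,1/50].$$
A *spark* occurs when this count becomes $\kappa$. If both participants were idle, the sparking agent becomes active with timer 0 and a blank workspace, and marks itself as a *founder*.

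### The program

A *long* stage has $CK$ rounds, for a sufficiently large constant $C$.

**0. Name** (one round). The founder's name is the empty string. When an agent named $\sigma$ wakes another, they take the names $\sigma0$ and $\sigma1$.

**1. Number.** The founder starts with the interval $[n]$, which is split as in (F3) for a long stage, with everyone eligible. Each holder then takes the largest element of its interval as its *id*. Its other elements are *spare*.

There follow $\lceil n/(Kk)\rceil=O(K)$ rounds. In each, the agents spread the $k$ smallest names of agents without ids and the $k$ smallest spare numbers. On leaving the round, the agent with the $j$-th name takes the $j$-th number as its id, and the previous holder deletes that number.

**2. Shuffle** ($\lceil\log_2k\rceil$ rounds). In the $j$-th round, interacting agents exchange every register, including its counter, whose index has $j$-th bit 1. Register 0 never moves.

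**3. Search** ($O(\log n)$ rounds). Regard value $v$ in register $i$ as the key $y=in+v\in[kn]$. Let $f_y$ be the number of agents holding $y$. Fix a prime $p\in(n^4,2n^4]$.

After entering this stage, the founder records the ids $d_0,\dots,d_3$ of its next four partners. In the following round it broadcasts $z=\sum_j(d_j-1)n^j$.

The agents then perform a binary search on $[kn]$, one step per round, using (F4). They move to the left half $I$ of the current interval if
$$\sum_{y\in I}(f_y-1)\ge0\quad\text{and}\quad\sum_{y\in I}(f_y-1)z^y\not\equiv0\pmod p,\tag{1}$$
and otherwise to the right half. In one more round they select the holder of the final key with the smallest id. This agent is the *challenger*, and the key's register is its *suspect register*.

Stages 4–7 run in $k$ parallel copies. Copy $i$ uses register $i$ and has its own workspace slots *ticket*, *query*, *reply* and *claim*. In copy $i$, a *member* of a class is an agent whose value in register $i$ lies in that class.

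**4. Mint** (long). If the participants have equal values in register $i$, they raise an *alarm* flag.

Suppose the initiator has no ticket and its register $i$ awaits the value in the responder's register $i$. Then the initiator's counter *ticks*, increasing by one. The initiator creates the ticket $(v,c,[1,\lfloor g/4\rfloor])$, whose *label* $(v,c)$ is the new content of its register.

**5. Select** (one round). The smallest id of a ticket holder is spread. On leaving the round, every other holder deletes its ticket.

**6. Split** (long). Tickets split their intervals as in (F3), keeping their label $(v,c)$. The eligible agents are the members of $\Gamma(v)$.

**7. Handshake** (long). Initiator $a$ and responder $w$ apply these rules in order.

- **(H1)** Suppose $a$ is a challenger with no claim and $w$ has a singleton ticket $\theta$. Let $x=(\theta,h,r)$, where $h$ is $a$'s suspect register and $r$ is $a$'s current value in it. Then $a$ stores the claim $x$, and $w$ deletes its ticket and stores the query $x$.
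- **(H2)** If $w$ has a query $x=(\theta,h,r)$, and $a$ has value $r$ in register $h$ but does not have the claim $x$, then $w$ stores the reply $x$.
- **(H3)** Each query or reply held by $a$ is copied to $w$, provided $w$ is a member of $\Gamma(v)$, where $(v,c)$ is the label of the ticket it contains.
- **(H4)** If $a$ has a claim equal to $w$'s reply, then $a$ raises an alarm.

**8. Spread** (one round). Alarms spread by epidemic.

**9. Commit** (one round). On entering this round, an alarmed agent sets all its register values to its id and all their counters to 0.

Names have at most $\ell$ bits, since a name's length never exceeds its holder's timer. Thus each agent stores $O(k)$ fields of $O(\log n)$ bits. All transitions are deterministic.

## 4. There are no false alarms

Call a configuration *legal* if all agents are idle and, for each $i$, the values in register $i$ form a permutation of $[n]$. The counters are arbitrary.

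**Lemma 3.** No sequence of interactions from a legal configuration raises an alarm. Hence legal configurations are stable.

*Proof.* Consider any execution up to its first alarm. We assume nothing about the schedule or the number of founders.

No commit has occurred, so each value of each register has exactly one holder, and its counter travels with it. In particular, the alarm in Stage 4 cannot fire.

An agent holding a ticket, query, reply or claim has a timer beyond Stage 2. Its register values therefore stay fixed until it erases its workspace.

Fix a copy $i$. Every ticket, query and reply descends from one mint, by splitting, conversion and copying. All descendants of a mint with label $(v,c)$ are held by members of $\Gamma=\Gamma(v)$. Claims do not count as descendants.

*Descendants of different mints with the same label never coexist.* Divide the execution after a mint into *sweeps*, each ending after $|\Gamma|-1$ further ticks of the same counter. In each sweep, every value in $\Gamma$ is held by a participant of some tick.

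We show by induction that from the end of sweep $j$ on, every holder of a descendant has timer at least $j$. This is trivial for $j=0$. Consider a holder at the end of sweep $j+1$. It interacted during that sweep, since otherwise it would have kept one value of $\Gamma$ throughout without taking part in a tick. Just before its last interaction, one of the two participants held a descendant and so had timer at least $j$. The holder's timer is therefore at least $j+1$. The timer rule preserves this bound for all later holders.

Timers are less than $H$, so no descendant survives $H$ sweeps. A label recurs only after $H+1$ sweeps. This proves the assertion.

Now suppose (H4) fires at agent $a$ with claim $x=(\theta,h,r)$. Trace the reply back. It originated from an application $s_2$ of (H2). The query used there originated from an earlier application $s_1$ of (H1), which consumed the ticket $\theta$ of some mint $\mu$.

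Let $s_3$ be the application of (H1) that gave $a$ its present claim. From $s_3$ on, $a$ is the only agent with value $r$ in register $h$, and it has the claim $x$. So (H2) cannot create the reply $x$ after $s_3$, and the order is $s_1<s_2<s_3$.

At $s_3$ a ticket equal to $\theta$ was consumed while a descendant of $\mu$, namely a copy of the reply, existed. That ticket therefore also descends from $\mu$. But the tickets of one mint have disjoint intervals, and $\theta$ was already consumed at $s_1$. This is a contradiction.

Without alarms, the value in register 0 never changes. ∎

## 5. Convergence

**Lemma 4.** From any configuration, if sparks are ignored, all agents are idle after time $L$ with probability $1-o(1)$.

*Proof.* Let $\Psi=\sum4^{H-t}$, summed over the timers $t$ of active agents. An interaction at least halves its participants' total contribution. Each agent interacts at rate 2, so $\frac d{dt}\mathbb E\Psi\le-\mathbb E\Psi$. At time $L=2H$ we get $\mathbb E\Psi\le n4^He^{-2H}=o(1)$. ∎

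**Lemma 5.** Let $I_0,\dots,I_3$ be consecutive time intervals of length $L$. From any configuration at the start of $I_0$, with probability at least $1/200$ there is exactly one spark in $I_1\cup I_2\cup I_3$, and it lies in $I_2$.

*Proof.* Condition on the times and unordered pairs of all interactions. The roles are then independent fair coins. With probability $1-o(1)$, every agent has more than $\kappa$ interactions in $I_0$, and each interval contains $(2+o(1))nL$ agent–interaction incidences.

After $I_0$, an incidence is a spark exactly when the agent's last $\kappa+1$ roles are one response followed by $\kappa$ initiations. This has probability $q=2^{-\kappa-1}$.

Any two such patterns hold together with probability at most $4q^2$. Indeed, overlapping patterns of one agent are incompatible. Compatible patterns of different agents share at most two interactions, since each shared interaction must be the single response in one of the patterns.

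The required probability is therefore at least $\lambda-12\lambda^2-o(1)>1/200$. ∎

**Lemma 6.** Suppose a founder appears in an all-idle configuration that is not legal, and later sparks are ignored. With probability $1-o(1)$, the configuration after time $L$ is legal.

*Proof.* **Rounds.** Let $\tau_j$ be the first time the timer value $j\ell$ is reached. Advancing from $j\ell$ to $(j+1)\ell$ requires a time-ordered chain of $\ell$ interactions after $\tau_j$, in which consecutive interactions share an agent. The expected number of such chains within time $2\Delta$ is at most $n(8\Delta)^\ell/\ell!\le n2^{-\ell}$. On the other hand, an agent with timer $j\ell$ interacts $\ell$ times within time $\ell$, except with probability $e^{-\Omega(\ell)}$. So with probability $1-o(1)$, for all $j<R$,
$$\tau_j+2\Delta<\tau_{j+1}\le\tau_j+\ell .$$
By (F1), all agents enter round $j$ by time $\tau_j+\Delta$. Thus a stage of $m$ rounds contains a period of length at least $m\Delta$ during which every agent is in that stage. We apply (F1)–(F4) in these periods.

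**Ids.** Stage 0 gives distinct names, since they are the leaves of a binary tree. By (F3), splitting in Stage 1 leaves at most $n/K$ agents without ids, and equally many spare numbers. Each later round serves $k$ of them, or all that remain. The ids therefore form a permutation of $[n]$.

**Search.** Call an interval $I$ *suspicious* if $\sum_{y\in I}(f_y-1)\ge0$ and $f$ is not identically 1 on $I$. The interval $[kn]$ is suspicious. If the left half of a suspicious interval is not suspicious, then its right half is. A suspicious singleton has $f_y\ge2$.

Test (1) decides whether $I$ is suspicious unless $z$ is a root of a certain nonzero polynomial over $\mathbb F_p$ of degree at most $n^2$. The value $z$ is uniform on $(n-1)^4$ field elements. The $O(\log n)$ intervals visited by an error-free search do not depend on $z$. So with probability $1-o(1)$ there is exactly one challenger $a$, and another agent $a'$ has the same value in $a$'s suspect register.

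We next show that an alarm is raised. There are two cases.

**Case 1: in some register $i$, fewer than $K$ values are missing from the population.** Consider copy $i$. Some class has no missing value. Each of its at least $g$ members awaits a value held by another agent. The first tick thus occurs at rate at least $g/n=\Omega(1/K)$, so Stage 4 mints a ticket. Stage 5 leaves exactly one ticket, possibly from another class.

Every class has at least $g-K\ge3g/4$ members. By (F3), Stage 6 produces $\lfloor g/4\rfloor$ singleton tickets. In Stage 7 the following happen in turn, each within time $O(K\log n)$ by (F1) or (F2):

1. Agent $a$ meets a ticket holder and creates the only query of this copy.
2. The query reaches all members of the class.
3. Agent $a'$ meets a member and causes a reply.
4. The reply reaches all members.
5. Agent $a$ meets a member and raises an alarm.

**Case 2: in every register at least $K$ values are missing.** For each $i$, mark $K$ of the $n$ registers with index $i$ whose value also occurs in another register with index $i$. Marks move with the registers.

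Consider two marks with different indices. If they are at the same agent in a Shuffle round whose bit distinguishes the indices, that agent's next interaction in the round separates them. Every agent interacts in every round. So the marks can finish Stage 2 together only if, during that stage, they were at two different agents that met. Such a meeting has rate at most $2/(n-1)$, and the stage lasts $O(\log^2n)$ time. Marks with equal indices are never together.

The expected number of pairs of marks with such a meeting in this time is
$$O\big((kK)^2\log^2n/n\big)=o(kK),$$
because $kK\le\sqrt{nk}\le n/\log^{2.5}n$. With probability $1-o(1)$, at least $kK/2$ distinct agents therefore hold marks after Stage 2. Each of them raises an alarm on meeting a suitable partner in Stage 4. The total rate is at least $kK/(2n)=\Omega(1/K)$, so an alarm occurs.

In both cases Stage 8 alarms everyone, and all agents commit before anyone becomes idle. An agent woken again afterwards has a blank workspace in the last round, so it changes no register. Lemma 4 completes the proof. ∎

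**Proof of Theorem 1.** Start from any configuration. Consider the modified process that ignores sparks in $I_1$, and also all sparks after the first one in $I_2$. By Lemmas 3, 4 and 6, the probability that there is a spark in $I_2$ but this process is not stable at time $4L$ is $o(1)$. On the event of Lemma 5, the modified and true processes coincide.

Hence every block of $5nL$ interactions reaches a stable configuration with probability at least $1/300$, whatever its initial configuration. The expected number of blocks is $O(1)$, and $O(\log n)$ blocks suffice with high probability. Finally, $L=O(\sqrt{n/k}\,\log n)$. ∎

## 6. The lower bound

A protocol may hide its progress until the end, so we cannot just follow its outputs. Instead we work backwards from the final ranking. We construct a rule with a short description that extracts almost distinct ranks from earlier and earlier states. Each backward step replaces the real partners by a small sample. At time zero no such rule can exist.

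Notation in this section is independent of Sections 3–5. Let $t=\max\{t_0,\lceil8T\rceil\}$ for a large absolute constant $t_0$. Implied constants do not depend on $t_0$. Suppose for contradiction that
$$b\,t^{33}\ln n\le n.\tag{2}$$
Ranking requires $b\ge\log_2n$. Set
$$\eta=1/t,\qquad N=t^2,\qquad\varepsilon=t^{-5},\qquad\alpha=nt^{-10},\qquad s=\lceil2\varepsilon^{-2}\ln n\rceil.$$
Divide the time interval $[0,t/2]$ into $N$ *windows* of length $\eta/2$, with boundary configurations $C_0,\dots,C_N$. By Markov's inequality and a Poisson tail bound, $C_N$ has distinct outputs with probability at least $0.4$.

A *labelling* gives some of the agents labels in $[n]\cup\{\bot\}$. Let $\operatorname{blank}$ be the number of labels $\bot$. Let $\operatorname{coll}=\sum_{r\in[n]}(n_r-1)^+$, where $n_r$ agents have label $r$. Neither quantity increases when an agent is deleted, and changing one agent changes each by at most 1. If all agents are labelled, exactly $\operatorname{blank}+\operatorname{coll}$ ranks are missing.

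Index the agents by $[n]$, for the analysis only. A *decoder* is a map $\varphi:[n]\times Q\to[n]\cup\{\bot\}$. The labelling $\varphi(C)$ gives agent $u$ the label $\varphi(u,C(u))$.

### 6.1 One window

Fix a decoder $\varphi$ and a configuration $C$ at the start of a window. Put $z=\varphi(C)$.

An agent is *quiet* if it has no interaction in the window. Two agents are *paired* if each has exactly one interaction, and it is with the other. These events have probabilities
$$p_0=e^{-\eta}\qquad\text{and}\qquad\beta=\tfrac{\eta}{n-1}\,e^{-\eta(2n-3)/(n-1)}$$
for a given agent and a given pair. Note that $\beta n\le2\eta$ and $p_0+\beta n\ge1-2\eta^2$.

Define a random labelling $Z$ as follows.

- A quiet agent $u$ keeps $z_u$.
- Two paired agents get their labels under $\varphi$ at the end of the window. These two labels are exchanged if that makes strictly more of the two agents keep their old labels.
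- All other agents are unlabelled.

Up to exchanges, $Z$ is a restriction of the labelling by $\varphi$ at the end of the window. Put $J=\mathbb E\operatorname{blank}(Z)$ and $X=\mathbb E\operatorname{coll}(Z)$.

Let $P_{uv}(r)$ be the probability that $Z_u=r$ given that $u,v$ are paired, and let $P_{uu}=0$. For $u\ne v$ it is determined by $\varphi(u,\cdot)$, $\varphi(v,\cdot)$ and the two states.

An *advice* consists of an integer $d\in\{0,\dots,n\}$ and a list of $s$ entries. Each entry is either a dummy or an agent index together with a state. Let $\hat p_u(r)$ be the average of $P_{uv}(r)$ over the entries, computed from the listed states, with dummies contributing 0. Define
$$W=\min\{1,p_0+\beta d\},\qquad m_u(r)=p_0\mathbf 1[z_u=r]+\beta n\,(\hat p_u(r)-2\varepsilon)^+ .\tag{3}$$
The *predicted labelling* $Z'$ independently gives each agent $u$ label $r\in[n]$ with probability $m_u(r)/W$, and otherwise $\bot$. If these probabilities sum to more than 1, it gives $u$ the label $\bot$.

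**Lemma 7.** If $J+X\le\eta^3n$, then some advice satisfies
$$\mathbb E\operatorname{coll}(Z')\le(1+O(\eta^2))X+O(\sqrt n/\varepsilon),$$
$$\mathbb E\operatorname{blank}(Z')\le(1+O(\eta^2))J+O(X/\eta^2+\varepsilon\eta n).$$

*Proof.* **Step 1: few labels change.** Say that $u$ *moves to* $r\in[n]$ if $Z_u=r\ne z_u$. Let $A_r$ count these moves. Let $X_r=\mathbb E(n_r(Z)-1)^+$, so that $X=\sum_rX_r$.

Suppose $z_w=r$ for some $w$. If $u$ moves to $r$ with partner $w$, the exchange rule forces $Z_w=r$. If $u$ moves to $r$ with another partner, then $w$ is quiet with conditional probability at least $1/2$. Therefore
$$X_r\ge\mathbb E\big[A_r\mathbf 1[Z_w=r]\big]\ge\tfrac12\mathbb EA_r.\tag{4}$$

Any two agents are both quiet with probability at least $1/2$. Fixing one holder of each rank and considering each other holder gives $\operatorname{coll}(z)\le2X$. Likewise $\operatorname{blank}(z)\le2J$. So at most $2(J+X)$ ranks are missing from $z$. For each of these, $\mathbb EA_r\le1+X_r$. Altogether, $\sum_r\mathbb EA_r\le4(J+X)$.

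Call $v$ *busy* if $\sum_u\sum_{r\in[n]\setminus\{z_u\}}P_{uv}(r)>\eta n$. Let $B$ be the set of agents that are not busy. Then
$$\beta(n-|B|)\,\eta n\le4(J+X)\le4\eta^3n.$$
Choose $d=|B|$. This gives $W\ge1-6\eta^2$.

**Step 2: unlikely moves have small total weight.** Define
$$p_u(r)=\frac1n\sum_{v\in B}P_{uv}(r),\qquad\lambda_r=\beta n\sum_{u:\,z_u\ne r}\min\{p_u(r),3\varepsilon\}.$$
We claim that
$$\sum_r\lambda_r=O(\eta^2J+X/\eta^2).\tag{5}$$
By (4), ranks present in $z$ contribute at most $2X$. Missing ranks with $\lambda_r\le16\eta^2$ contribute at most $32\eta^2(J+X)$.

Now let $\lambda_r>16\eta^2$. Whenever $u$ moves to $r$ with a partner in $B$, mark the move independently with probability $\min\{1,3\varepsilon/p_u(r)\}$. The expected number of marked moves is $\lambda_r$. Those involving a given agent, as mover or partner, contribute at most $3\varepsilon\beta n+\beta\eta n\le4\eta^2$.

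Condition on a particular marked move, and let $Y$ count the marked moves among the other $n-2$ agents. The conditioning only raises their pairing probabilities, so $\mathbb EY\ge\lambda_r-8\eta^2\ge8\eta^2$.

One pair yields at most two moves, and distinct overlapping pairs exclude each other. For disjoint pairs, the joint probability is $e^{4\eta/(n-1)}\le2$ times the product. Hence $\mathbb EY^2\le2\mathbb EY+2(\mathbb EY)^2$, and
$$\Pr(Y\ge1)\ge\frac{\mathbb EY}{2+2\mathbb EY}\ge2\eta^2.$$
Since $(j-1)^+\ge\frac j2\mathbf 1[j\ge2]$, we obtain $X_r\ge\eta^2\lambda_r$. This proves (5).

**Step 3: the advice and the blanks.** Sample $s$ agents independently and uniformly. List those in $B$ with their states, and replace the others by dummies. By Hoeffding's inequality and a union bound, some outcome has $|\hat p_u(r)-p_u(r)|\le\varepsilon$ for all $u,r$. Fix it.

Call $u$ *regular* if it is quiet or paired with an agent in $B$. This has probability between $W-\beta$ and $W$. The probability that $u$ is regular and $Z_u=r$ is
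$$w_u(r)=p_0\mathbf 1[z_u=r]+\beta np_u(r),$$
and
$$0\le w_u(r)-m_u(r)\le\beta n\min\{p_u(r),3\varepsilon\}.$$
In particular $\sum_rm_u(r)\le W$. Moreover,
$$W\,\mathbb E\operatorname{blank}(Z')=\sum_u\Big(W-\sum_rm_u(r)\Big)\le\beta n+J+3\varepsilon\beta n^2+\sum_r\lambda_r.$$
Together with (5), this proves the bound on blanks.

**Step 4: near-independence.** An agent's *view* records whether it is quiet, paired or neither. If it is paired, the view also records the partner, the roles and the transition's randomness. We claim that the views of any $h$ agents are within total variation distance $O(h^2/n)$ of being independent.

Let $G$ be the multigraph of interactions in the window. Two given agents are within distance 3 in $G$ with probability $O(1/n)$. Reveal the $h$ views in order. For each, expose all edges at the agent and, if there is exactly one, all edges at its other end.

Before processing $u$, let $D$ be the set of at most $2h$ agents whose edges have been exposed. Resample all edges at $D$. This gives a graph $G'$ distributed as $G$ and independent of everything exposed. The view of $u$ is the same in $G$ and $G'$ unless $u$ is within distance 2 of $D$ in one of them.

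In $G'$ this has probability $O(h/n)$, by independence. In $G$ it puts $u$ within distance 3 of an earlier agent, which also has probability $O(h/n)$. Summing over the $h$ agents proves the claim.

**Step 5: collisions.** Thin $Z$ by keeping only regular agents with labels in $[n]$, retaining an agent $u$ with label $r$ with probability $m_u(r)/w_u(r)$. Thin $Z'$ by retaining each agent with probability $W$. All retention coins are independent.

In both thinned labellings, $u$ has label $r$ with probability $m_u(r)$. The first has expected $\operatorname{coll}$ at most $X$. The second has expected $\operatorname{coll}$ at least $W^2\,\mathbb E\operatorname{coll}(Z')$, again by fixing one holder of each rank.

Let $S_r=\{u:m_u(r)>0\}$. Membership requires $z_u=r$ or $p_u(r)>\varepsilon$, so $\sum_r|S_r|\le n(1+1/\varepsilon)$. Now use
$$(n_r-1)^+=n_r-1+\mathbf 1[n_r=0].$$
The means of $n_r$ agree in the two thinned labellings. By Step 4, their expected values of $\operatorname{coll}$ differ by at most
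$$\sum_r\min\{1,O(|S_r|^2/n)\}\le O\Big(\sum_r|S_r|/\sqrt n\Big)=O(\sqrt n/\varepsilon).$$
This proves the bound on collisions. ∎

### 6.2 Proof of Theorem 2

Draw a table $U(u,i)$, for $u\in[n]$ and $i\in[N]$, of independent uniform numbers in $[0,1]$, independent of the execution.

Every advice sequence $\pi_1,\dots,\pi_N$ defines decoders as follows. Let $\varphi_N(u,x)$ be the output of state $x$. Let $\varphi_{i-1}(u,x)$ be the label predicted by (3) for agent $u$ in state $x$, using the decoder $\varphi_i$, the advice $\pi_i$ and the random number $U(u,i)$. Thus $\varphi_i$ depends only on advice and table columns with index greater than $i$.

By (2), the number of advice sequences is
$$\exp(O(Nsb))=\exp(O(nt^{-21})).$$
For a fixed sequence and index $i$, each statement below fails with probability $\exp(-\Omega(\alpha^2/n))=\exp(-\Omega(nt^{-20}))$. So for large $t_0$, with probability at least $0.9$ they hold for all sequences and all $i$ simultaneously.

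**(a)** *The quantities $J$ and $X$ for $(\varphi_i,C_{i-1})$ are at most $\operatorname{blank}(\varphi_i(C_i))+\alpha$ and $\operatorname{coll}(\varphi_i(C_i))+\alpha$, respectively.*

Condition on $U$ and $C_{i-1}$. Adding or deleting one interaction changes $Z$ at no more than four agents. Given their number, the interactions are independent, so McDiarmid's bounded-differences inequality applies. The conditional means are 4-Lipschitz in that number, which is Poisson with mean at most $n$. Hence $\operatorname{blank}(Z)$ and $\operatorname{coll}(Z)$ are within $\alpha$ of their means with the stated probability. They are at most the corresponding quantities for $\varphi_i(C_i)$.

**(b)** *The values of $\operatorname{blank}$ and $\operatorname{coll}$ for $\varphi_{i-1}(C_{i-1})$ exceed their expectations over column $i$ of $U$ by at most $\alpha$.*

Given the execution and the other columns, the labels are independent. Apply McDiarmid's inequality.

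**(c)** *The labelling $\varphi_0(C_0)$ misses at least $n/5$ ranks.*

The advice names at most $Ns\le n/100$ agents. Condition on their rows of $U$. All agents start in the same state, so every other agent's label is the same function of its own row. These labels are independent and identically distributed. By concavity, they cover at most $n(1-(1-1/n)^n)\le3n/4$ ranks in expectation. Apply McDiarmid's inequality again.

Fix an outcome in which (a)–(c) hold and $C_N$ has distinct outputs. Write $J_i$ and $X_i$ for $\operatorname{blank}$ and $\operatorname{coll}$ of $\varphi_i(C_i)$. Then $J_N=X_N=0$.

For $i=N,\dots,1$, choose $\pi_i$ by applying Lemma 7 to $(\varphi_i,C_{i-1})$. By (a), the lemma applies whenever
$$J_i+X_i+2\alpha\le nt^{-3}.\tag{6}$$
We have $\eta^2=1/N$, and (2) gives $\sqrt n/\varepsilon\le\alpha$. So (a), (b) and the lemma yield
$$X_{i-1}\le(1+O(1/N))X_i+O(\alpha),$$
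$$J_{i-1}\le(1+O(1/N))J_i+O\big(N(X_i+\alpha)+\varepsilon\eta n\big).$$
Over at most $N$ steps, these recurrences give
$$X_i=O(N\alpha),\qquad J_i=O(N^3\alpha+N\varepsilon\eta n)=O(nt^{-4}).$$
For large $t_0$, condition (6) is therefore maintained at every step. At the end, $\varphi_0(C_0)$ misses only $J_0+X_0=O(nt^{-4})<n/5$ ranks, contradicting (c).

So (2) is false. Since $t=O(T+1)$, we conclude that $b\,(T+1)^{33}=\Omega(n/\log n)$. ∎
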